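\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,left=25mm]{geometry}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the Tverberg Type Theorem for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'ar\'any, Kalai and Meshulam proved that if a matroid $M$ of rank $d+1$ has $b$ disjoint bases, then under every continuous map $M\to\Rea^d$ the images of some $t\geq\sqrt b/4$ disjoint independent sets share a point. We give a short proof, with $\sqrt b/2$ in place of $\sqrt b/4$. The connectivity of the deleted join is obtained from one explicit homotopy, without induction and without any prior result on the topology of matroids.
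\end{abstract}

\section{Introduction}

By Tverberg's theorem \cite{Tv}, any $(k-1)(d+1)+1$ points in $\Rea^d$ can be split into $k$ parts whose convex hulls meet. Its topological versions concern the {\it topological Tverberg number} $TT(X,d)$ of a simplicial complex $X$. This is the largest $t$ for which every continuous $f:X\to\Rea^d$ admits pairwise disjoint faces $\sigma_1,\ldots,\sigma_t$ with $f(\sigma_1)\cap\cdots\cap f(\sigma_t)\neq\emptyset$. B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS} showed that this number is at least $p$ when $p$ is prime and $X$ is the simplex of dimension $(p-1)(d+1)$. The colourful theorem of \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV} gives the same bound when $X$ is a join of $d+1$ sets of $2p-1$ points each.

In both cases $X$ is the complex of independent sets of a matroid. We use the same letter $M$ for a finite matroid (loops are allowed) and for this complex, and we write $b(M)$ for the largest size of a family of pairwise disjoint bases. B\'ar\'any, Kalai and Meshulam \cite{BKM} proved that $TT(M,d)\geq\sqrt{b(M)}/4$ whenever $M$ has rank $d+1$. The substance of their proof is a bound on the connectivity of deleted joins. They derive it by an induction on deletions and links that runs over tuples of different matroids. The induction starts from the known connectivity of matroid complexes \cite{Bj} and applies a gluing lemma at each step. Related homological bounds for intersections of matroids are due to Aharoni and Berger \cite{AB} and to Berger and Guo \cite{BG}. Blagojevi\'c, Haase and Ziegler \cite{BHZ} disproved a stronger connectivity statement conjectured in \cite{BKM}.

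This note gives a direct proof of the theorem of \cite{BKM}, in the following form.

\begin{theorem}\label{main}
If $M$ is a matroid of rank $d+1$, then $TT(M,d)\geq p$ for every prime $p\leq\sqrt{b(M)}$. In particular,
$$TT(M,d)\geq\sqrt{b(M)}/2~.$$
\end{theorem}

The new ingredient is the contraction in Section \ref{s:con}. We move each point along a straight line towards one fixed point whose nonzero coordinates are distinct, and we push the path back into the deleted join by an explicit formula. The formula breaks down only when many coordinates are tied, and a count shows that this never happens. The resulting estimate, and the idea of dividing the bases into groups, come from \cite{BKM}; the constant $1/2$ can also be extracted from Claim 2 there. Section \ref{s:tv} concludes with the standard application of Dold's theorem, as in \cite{BKM}, following \cite{BSS,Sar,ZV}.

\section{Contracting Skeleta of Deleted Joins}\label{s:con}

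Let $M$ be a matroid on $V$ with rank function $\rho$. We think of a nonnegative vector $w\in\Rea_+^V$ as a list of weights, with support $\supp w$ and total weight $\|w\|=\sum_v w(v)$. The points of the complex $M$ are the vectors of total weight $1$ with independent support. The {\it deleted join} $M^{*k}_\Delta$ is the simplicial complex whose points are the tuples $x=(x_1,\ldots,x_k)\in(\Rea_+^V)^k$ such that $\sum_i\|x_i\|=1$ and the sets $\supp x_i$ are independent and pairwise disjoint. Such a point lies in the $(n-1)$-skeleton exactly when $|\bigcup_i\supp x_i|\leq n$.

For $w\in\Rea_+^V$ define
$$\widehat w(v)=w(v)-\max_{C\ni v}\ \min_{u\in C}\ w(u)~,$$
where $C$ runs over the circuits containing $v$, and an empty maximum is $0$. Clearly $0\leq\widehat w\leq w$, and $\widehat w$ depends continuously on $w$. This expression is not new: $\widehat w(v)$ is the surplus of bidder $v$ in the Vickrey auction for a basis of $M$ (see \cite{BVSV}), and max-min formulas of this kind compute Ardila's subdominant matroid ultrametrics \cite{Ar}. We need only the following properties.

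\begin{claim}\label{hat}
Let $w\in\Rea_+^V$.
\begin{itemize}
\item[(a)] The support of $\widehat w$ is independent. If $\supp w$ is independent, then $\widehat w=w$.
\item[(b)] If $\widehat w=0$ and $w$ is injective on $\supp w-S$ for some $S\subset V$, then $\rho(\supp w)\leq|S|$.
\end{itemize}
\end{claim}

\noindent{\bf Proof:}
(a) The vector $\widehat w$ vanishes at a lightest element of each circuit, so its support contains no circuit. If $\supp w$ is independent, then every circuit has an element of weight $0$, and nothing is subtracted.

(b) We show that $\supp w\subset\spn S$. If not, let $v$ be a heaviest element of $\supp w-\spn S$. Since $\widehat w(v)=0<w(v)$, there is a circuit $C\ni v$ all of whose elements have weight at least $w(v)$. As $C-\{v\}$ spans $v$, it contains some $u\notin\spn S$. The choice of $v$ forces $w(u)=w(v)$, contrary to injectivity.
\hfill$\Box$

\begin{claim}\label{conn}
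Let $k\geq2$, and let $M$ be a matroid of rank $r\geq1$ with $b(M)\geq k^2$. Then $M^{*k}_\Delta$ is $((k-1)r-1)$-connected.
\end{claim}

\noindent{\bf Proof:}
Put $n=(k-1)r$ and $Y=M^{*k}_\Delta$. By simplicial approximation, it is enough to contract the $(n-1)$-skeleton of $Y$ to a point inside $Y$.

Choose disjoint sets $A_1,\ldots,A_k\subset V$, each a union of $k$ disjoint bases. Fix vectors $z_i\in\Rea_+^V$ such that $\supp z_i=A_i$ and $z_i$ is injective on $A_i$. For $x$ in the $(n-1)$-skeleton and $0\leq s\leq1$, set
$$y_i=(1-s)x_i+sz_i~,\qquad
w_i=\max\Big(0,\ y_i-\sum_{j\neq i}y_j\Big)~,\qquad
H(x,s)=\frac{(\widehat w_1,\ldots,\widehat w_k)}{\sum_i\|\widehat w_i\|}~,$$
with the maximum taken coordinatewise.

If $w_i(v)>0$, then $y_i(v)>y_j(v)$ for all $j\neq i$. Hence the $w_i$ have pairwise disjoint supports, and by Claim \ref{hat}(a), $H$ is a continuous map into $Y$ wherever its denominator is nonzero. At $s=0$ we have $\widehat w_i=w_i=x_i$, so $H(x,0)=x$. At $s=1$ we have $w_i=z_i$, which does not depend on $x$. It remains to check that the $\widehat w_i$ cannot all vanish when $s>0$.

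Suppose they do. Let $T=\bigcup_i\supp x_i$, so that $|T|\leq n$, and let $T_i=T\cap\supp w_i$. The sets $T_i$ are disjoint subsets of $T$. Outside $T$ we have $w_i=sz_i$. Therefore $\supp w_i-T_i=A_i-T$, and $w_i$ is injective on this set. Claim \ref{hat}(b) gives $\rho(A_i-T)\leq|T_i|$. As $A_i-T$ is a union of $k$ independent sets, it has at most $k|T_i|$ elements. Summing over $i$,
$$k^2r=\sum_{i=1}^k|A_i|\leq|T|+k\sum_{i=1}^k|T_i|\leq(k+1)|T|\leq(k^2-1)r~,$$
a contradiction.
\hfill$\Box$

\medskip
\noindent{\bf Remark:}
The same homotopy proves the more general Claim 2 of \cite{BKM}, in which the $i$-th factor is an arbitrary matroid $M_i$ on $V$ and the disjoint sets $A_i$ are unions of at most $m$ independent sets of $M_i$. One computes $\widehat w_i$ in $M_i$, and the final count shows that the denominator is nonzero whenever $(m+1)|T|<\sum_i|A_i|$.

\section{The Tverberg Number of a Matroid}\label{s:tv}

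Our one tool from equivariant topology is the following case of a theorem of Dold \cite{Dold}; see also \cite[Theorem 6.2.6]{Mat}.

\begin{theorem}[Dold]\label{dold}
Let $p$ be prime. Suppose that $\Int_p$ acts freely and simplicially on an $(n-1)$-connected finite simplicial complex $Y$, and freely and orthogonally on $S^{n-1}$. Then no continuous map $Y\to S^{n-1}$ is $\Int_p$-equivariant.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $p\leq\sqrt{b(M)}$ be prime and let $f:M\to\Rea^d$ be continuous. Put $n=(p-1)(d+1)$ and $Y=M^{*p}_\Delta$. By Claim \ref{conn}, $Y$ is $(n-1)$-connected.

For $w\in\Rea_+^V$ with independent support, define $F(w)\in\Rea^{d+1}$ by
$$F(w)=\|w\|\cdot\big(1,f(w/\|w\|)\big)\quad\text{for } w\neq0~,\qquad F(0)=0~.$$
The map $F$ is continuous because $f$ is bounded. Now let
$$G(x_1,\ldots,x_p)=\Big(F(x_i)-\frac1p\sum_{j=1}^pF(x_j)\Big)_{i=1}^p~.$$
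This maps $Y$ to the $n$-dimensional space $W=\{(u_1,\ldots,u_p)\in(\Rea^{d+1})^p:\sum_iu_i=0\}$, and it commutes with cyclic shifts. Since $p$ is prime, a tuple fixed by a nontrivial shift has all its entries equal. No such tuple lies in $Y$ or in the unit sphere of $W$, so $\Int_p$ acts freely on both. If $G$ had no zero, normalizing it would contradict Theorem \ref{dold}.

Thus $F(x_1)=\cdots=F(x_p)$ for some $x\in Y$. The first coordinates give $\|x_i\|=1/p$ for all $i$, and the others then give $f(px_1)=\cdots=f(px_p)$. So the sets $\sigma_i=\supp x_i$ are $p$ disjoint independent sets whose images meet, and $TT(M,d)\geq p$.

Finally, if $b(M)\geq4$, then Bertrand's postulate supplies a prime between $\sqrt{b(M)}/2$ and $\sqrt{b(M)}$. If $b(M)<4$, then the trivial bound $TT(M,d)\geq1$ suffices.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} R. Aharoni and E. Berger, The intersection of a matroid and a simplicial complex, {\it Trans. Amer. Math. Soc.} {\bf 358} (2006), 4895--4917.

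\bibitem{Ar} F. Ardila, Subdominant matroid ultrametrics, arXiv:math/0404370 (2004).

\bibitem{BKM} I. B\'ar\'any, G. Kalai and R. Meshulam, A Tverberg type theorem for matroids, arXiv:1607.01599 (2016).

\bibitem{BSS} I. B\'ar\'any, S. B. Shlosman and A. Sz\H{u}cs, On a topological generalization of a theorem of Tverberg, {\it J. London Math. Soc.} {\bf 23} (1981), 158--164.

\bibitem{BG} E. Berger and H. Guo, Coloring the intersection of two matroids, {\it Proc. Amer. Math. Soc.} {\bf 153} (2025), 4145--4154.

\bibitem{BVSV} S. Bikhchandani, S. de Vries, J. Schummer and R. V. Vohra, An ascending Vickrey auction for selling bases of a matroid, {\it Oper. Res.} {\bf 59} (2011), 400--413.

\bibitem{Bj} A. Bj\"orner, The homology and shellability of matroids and geometric lattices, in {\it Matroid Applications}, Cambridge University Press, 1992, 226--283.

\bibitem{BHZ} P. V. M. Blagojevi\'c, A. Haase and G. M. Ziegler, Tverberg-type theorems for matroids: A counterexample and a proof, arXiv:1705.03624 (2017).

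\bibitem{Dold} A. Dold, Simple proofs of some Borsuk--Ulam results, {\it Contemp. Math.} {\bf 19} (1983), 65--69.

\bibitem{Mat} J. Matou\v{s}ek, {\it Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Sar} K. S. Sarkaria, A generalized van Kampen--Flores theorem, {\it Proc. Amer. Math. Soc.} {\bf 111} (1991), 559--565.

\bibitem{Tv} H. Tverberg, A generalization of Radon's theorem, {\it J. London Math. Soc.} {\bf 41} (1966), 123--128.

\bibitem{ZV} R. T. \v{Z}ivaljevi\'c and S. T. Vre\'cica, The colored Tverberg's problem and complexes of injective functions, {\it J. Combin. Theory Ser. A} {\bf 61} (1992), 309--318.

\end{thebibliography}

\end{document}
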